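# Harmonic analysis on boundary-transitive groups of trees. A converse to Harish-Chandra's regularity theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a closed, topologically simple group of automorphisms of a thick locally finite tree, doubly transitive on the ends. We prove (1) that the nub of a hyperbolic element is trivial or has finite index in the pointwise stabilizer of its axis, (2) that the Steinberg and principal series characters cannot be locally integrable unless the contraction groups are closed, and (3) that under an independence property $IP_k$, no infinite-dimensional irreducible admissible representation has a locally integrable character. Consequently, among such groups with torsion-free contraction groups, Harish-Chandra's regularity theorem holds exactly for the $p$-adic algebraic ones.

MSC classification (2020): **22D12**, 20E08, 22E35.

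## 1. Introduction

Harish-Chandra's regularity theorem [HC99] says that the irreducible admissible characters of a reductive $p$-adic group are locally integrable functions. A simple group of rank one acts on its Bruhat–Tits tree, doubly transitively on the ends. Many non-linear groups have such an action too [BM00, Ra17], and much of the harmonic analysis carries over to them: see [Ol77, FN91, De00], and [HM26] for the type I property. Caprace and De Medts [CDM13, §1] raise the problem of finding criteria that separate the linear groups in this class from the others. We study the regularity theorem from this point of view.

Let $G$ be a topologically simple group in this class, $a\in G$ a hyperbolic element and $U$ its contraction group. We establish:

- a dichotomy for the nub of $a$: it is trivial, or of finite index in the pointwise stabilizer of the axis (Theorem 3.3.3);
- the failure of the regularity theorem whenever $U$ is not closed (Theorem 4.2.1);
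- when $U$ is torsion-free, the equivalence of the regularity theorem with $G$ being a $p$-adic algebraic group (Corollary 4.2.2);
- the failure of local integrability for every infinite-dimensional irreducible admissible representation, cuspidal ones included, when $G$ has a property $IP_k$ of [BEW15] (Theorem 5.2.2).

The central statement is that, if $U$ is not closed, then
$$\Theta_{\mathrm{St}}|_W=\nu|_W-dg,\qquad \nu|_W\perp dg,$$
where

- $\Theta_{\mathrm{St}}$ is the character of the Steinberg representation;
- $W$ is a suitable compact open subgroup and $dg$ is Haar measure;
- $\nu$ is a positive measure, carried by the elements that fix an end, which gives positive mass to every neighbourhood of $1$.

For the full automorphism group, the singularity of $\nu$ amounts to the extinction of a critical branching process, as in Odoni's work on iterated wreath products [Od85]. We claim no novelty for that case. The closest general results are those of Jones [Jo15] and of Fariña-Asategui and Radi [FR25, FR26] on fixed-point proportions in rooted trees. They impose transitivity or mixing hypotheses under which the number of fixed vertices is a martingale. No such hypothesis is made here, and we use no classification or explicit construction of $G$.

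One might expect a non-trivial nub to force singularity by ergodicity alone. It does not: Remark 4.2.3 gives a counterexample among groups fixing an end. What we need is that the nub be open in the stabilizer of the axis. Nubs have been computed in explicit families, such as maximal Kac–Moody groups [BiM25], but the general dichotomy appears to be new. Its proof plays the two ends of the axis against each other by means of a non-commutative cross-ratio.

When $U$ has torsion, our conclusion from regularity is that $U$ is closed, so that the ends form a Moufang set [CDM13, Theorem C]. We do not classify these Moufang sets; the case of abelian root groups is treated in [CG14].

The following results are used without proof:

- the basic structure of boundary-transitive groups [BM00], recalled in §2.1;
- the theory of contraction groups and nubs [BW04, Wi14], stated as Proposition 2.1.1;
- for Corollary 4.2.2 only, Harish-Chandra's theorem and [CDM13, Theorem B].

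**Organization of this article.** In §2 we fix the notation and write down the characters of the principal series.

In §3 we prove the dichotomy. The transports defined there are modelled on the $\mu$-maps and Hua maps of a Moufang set. The main step is Proposition 3.2.1.

In §4 we prove the singularity. Weighting by the number of fixed vertices is the size-biasing method of [LPP95]. Ergodic theory was brought into fixed-point problems of this kind in [FR25].

In §5 we treat groups with an independence property, using the classical lower bound for an $L^1$-norm by second and fourth moments. That section does not depend on §§3–4. The other results fit together as follows.
$$\begin{array}{ccccc}
\text{Flat quadruples}&\longrightarrow&\text{Dichotomy for the nub}&&\\
&&\downarrow&&\\
\text{Ergodicity of the nub}&\longrightarrow&\text{Singular characters}&\longrightarrow&\text{Converse theorem}
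\end{array}$$

**General notation.** We write $\partial T$ for the space of ends of a tree $T$, $d$ for the distance, $B(x,r)$ for a closed ball, and $G_x$ for the stabilizer of a vertex or an end. Representations are complex. Integrals over a compact group use its Haar probability measure, except that open subgroups of $G$ carry the restriction of $dg$.

## 2. Boundary-transitive groups

### 2.1. Basic definitions

Let $T$ be a locally finite tree whose vertices have valency at least $3$. Throughout, $G\subset\operatorname{Aut}(T)$ is closed, doubly transitive on $\partial T$, and preserves the bipartition of $T$. The last condition is automatic when $G$ is topologically simple. Simplicity is assumed only where stated.

Every vertex stabilizer is transitive on $\partial T$ [BM00, Lemma 3.1.1]. Hence $G$ is transitive on edges, and it is the amalgam of two adjacent vertex stabilizers over their intersection.

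Fix a line $(x_i)_{i\in\mathbb Z}$ with ends $\xi_\pm=\lim_{i\to\pm\infty}x_i$, and put
$$K=G_{x_0},\qquad P=G_{\xi_+},\qquad H=G_{\xi_+}\cap G_{\xi_-}.$$
Then $H=M\rtimes\langle a\rangle$, where $M$ is the pointwise stabilizer of the line and $ax_i=x_{i+2}$. We normalize $dg$ by $\operatorname{mes}(K)=1$.

For $\xi\in\partial T$, let $U_\xi$ be the group of those $g\in G$ which, for every $r$, fix $B(x,r)$ pointwise for all but finitely many $x$ on a ray to $\xi$. Then $gU_\xi g^{-1}=U_{g\xi}$, and
$$U:=U_{\xi_+}=\{g\in G: a^{-n}ga^n\to1 \text{ as } n\to+\infty\}.$$
The $U_\xi$ are the contraction groups of the hyperbolic elements [CDM13, §2]. We write $\overline U_\xi$ for their closures.

**Proposition 2.1.1** ([BW04, 3.17–3.18 and 3.29–3.32], [Wi14, §4]).

1. *We have $P=UH$. In particular $U_\xi$ is transitive on $\partial T\setminus\{\xi\}$.*
2. *The groups $\overline U_{\xi_+}\cap H$ and $\overline U_{\xi_-}\cap H$ coincide with a compact subgroup $N\subset M$, the nub of $a$. The map $H/N\to P/\overline U$ is a topological isomorphism.*
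3. *The group $U\cap H$ is dense in $N$, and $U$ is closed if and only if $N=\{1\}$.*
4. *The group $N$ is the intersection of the open subgroups of $M$ normalized by $a$. Conjugation by $a$ is ergodic on $N$.*

We often use the open mapping theorem in the following form. If a closed subgroup $G'\subset G$ acts transitively on an open subset of $\partial T$ containing $z$, then every end close to $z$ is $gz$ for some $g\in G'$ close to $1$.

### 2.2. Representations

The character of an admissible representation $\pi$ is the distribution $\Theta_\pi(f)=\operatorname{tr}\pi(f)$.

A *principal series* is a smoothly induced representation $I(\sigma)=\operatorname{Ind}_P^G\sigma$, where $\sigma\ne0$ is smooth and finite-dimensional. Since $G=KP$, it is admissible, and Frobenius' formula gives
$$\Theta_{I(\sigma)}(f)=\int_K\int_{K\cap P}f(kbk^{-1})\operatorname{tr}\sigma(b)\,db\,dk,\qquad f\in C^\infty(K).\tag{1}$$
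For trivial $\sigma$ this is a probability measure $\nu$ on $K$, and $I(\sigma)=C^\infty(\partial T)$. The Steinberg representation $\mathrm{St}=C^\infty(\partial T)/\mathbb C$ therefore satisfies $\Theta_{\mathrm{St}}|_K=\nu-dg$.

**Lemma 2.2.1.** *The representation $\mathrm{St}$ is irreducible.*

*Proof.* For adjacent vertices $x,y$, let $D(x,y)$ be the set of ends on the side of $y$. The average of $f\in C^\infty(\partial T)$ over $G_x\cap G_y$ is a constant $c(x,y)$ on $D(x,y)$ and a constant $c(y,x)$ on $D(y,x)$. The translates of $\mathbf 1_{D(x,y)}$ span $\mathrm{St}$. So if $f$ generates a proper subrepresentation of $\mathrm{St}$, then $c(x,y)=c(y,x)$ for all edges.

Now $c(y,x)$ is the mean of the $c(x,y')$ over the neighbours $y'\neq y$ of $x$. It follows that $c(x,y)$ does not depend on $y$. Thus $c$ is constant, and so is $f$. ∎

## 3. The dichotomy for the nub

### 3.1. Transports and flat quadruples

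Let $\widetilde H$ be the stabilizer of the set $\{\xi_+,\xi_-\}$. Let $\mathcal L$ be the set of closed normal subgroups $L$ of $\widetilde H$ with $N\subset L\subset M$. By Proposition 2.1.1(2), $N\in\mathcal L$. We call $L$ *open* if it is open in $M$. An open subgroup of $M$ normalized by $a$ has finitely many $\widetilde H$-conjugates. Hence $N$ is the intersection of the open members of $\mathcal L$.

Fix $L\in\mathcal L$. The group $Q_{\xi_+}=\overline UL$ is closed and normal in $P$, so we may put $Q_{g\xi_+}=gQ_{\xi_+}g^{-1}$. We have $Q_{\xi_\pm}\cap H=L$. By double transitivity,
$$Q_\xi\cap G_\eta=Q_\eta\cap G_\xi\qquad(\xi\ne\eta).\tag{2}$$

Let $\mathcal E=G/Q_{\xi_+}$, and let $\mathcal E_z$ be the fibre of $\mathcal E\to G/P=\partial T$ over $z$. An element of $G_z$ acts trivially on $\mathcal E_z$ exactly when it lies in $Q_z$.

For $z,z'\neq\eta$, define the *transport*
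$$\tau_\eta(z',z):\mathcal E_z\to\mathcal E_{z'}$$
as the action of any $u\in Q_\eta$ with $uz=z'$. It is independent of $u$ by (2). We have
$$\tau_\eta(z'',z')\,\tau_\eta(z',z)=\tau_\eta(z'',z),\qquad g\circ\tau_\eta(z',z)=\tau_{g\eta}(gz',gz)\circ g.\tag{3}$$

**Definition 3.1.1.** A *quadruple* is a family of ends $(\xi,\eta;z,z')$ with $\{\xi,\eta\}\cap\{z,z'\}=\emptyset$. Its *gap* is the distance between the lines $(\xi,\eta)$ and $(z,z')$, taken to be $\infty$ if $\xi=\eta$ or $z=z'$. It is *$L$-flat* if
$$\tau_\xi(z',z)=\tau_\eta(z',z).$$
A triple $(\eta,z,z')$ of distinct ends is *$L$-good* if $(\xi,\eta;z,z')$ is $L$-flat for all $\xi$ near $\eta$.

These notions are $G$-invariant. When one pair is fixed, flatness is an equivalence relation in the other pair.

If $u\in\overline U_\xi$ and $u'\in\overline U_\eta$ both send $z$ to $z'$, flatness means that $u'^{-1}u\in Q_z$. Consequently, a quadruple which is $L$-flat for every open $L$ is $N$-flat.

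**Lemma 3.1.2.** *The quadruple $(\xi,\eta;z,z')$ is $L$-flat if and only if $(z,z';\xi,\eta)$ is.*

*Proof.* Take $u,u'$ as above, and take $v\in\overline U_z$ and $v'\in\overline U_{z'}$ sending $\xi$ to $\eta$. The element $g=u^{-1}v'^{-1}u'v$ fixes $\xi$ and $z$, because its factors act successively by
$$(\xi,z)\mapsto(\eta,z)\mapsto(\eta,z')\mapsto(\xi,z')\mapsto(\xi,z).$$
On $\mathcal E_z$ it acts by $\tau_\xi(z',z)^{-1}\tau_\eta(z',z)$. On $\mathcal E_\xi$ it acts by $\tau_{z'}(\eta,\xi)^{-1}\tau_z(\eta,\xi)$. By (2), one action is trivial if and only if the other is. ∎

**Lemma 3.1.3.**

1. *If $L$ is open, every triple is $L$-good.*
2. *If every triple is $L$-good, then all quadruples of sufficiently large gap are $L$-flat.*

*Proof.* (1) The group $Q_\eta$ is open in $G_\eta$. For $\xi$ close to $\eta$, choose $v\in\overline U_z$ and $v'\in\overline U_{z'}$ close to $1$ with $v\eta=v'\eta=\xi$. Then $v'^{-1}v\in Q_\eta$, so $(z,z';\eta,\xi)$ is flat. Apply Lemma 3.1.2.

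(2) If the gap is positive and finite, we may assume that $(z,z')=(\xi_+,\xi_-)$ and that $\xi$ and $\eta$ both leave the line $(x_i)$ at $x_0$, or both at $x_1$. The ends leaving at these two vertices form a compact set. The flatness classes form an open partition of this set, and it suffices to take a Lebesgue number. ∎

### 3.2. A bound independent of $L$

Let $J_\eta$ be the closure of the group generated by all $U_\eta\cap G_\zeta$ with $\zeta\neq\eta$. By Proposition 2.1.1(2) and (3),
$$\overline U_\eta\cap G_\zeta=\overline U_\zeta\cap G_\eta\subset J_\eta\cap J_\zeta.\tag{4}$$
Call a quadruple $(\xi,\eta;z,z')$ *special* if $z'\in J_\eta z$.

**Proposition 3.2.1.** *There is $s_0$ such that every special quadruple of gap at least $s_0$ is $N$-flat.*

*Proof.* We first choose $s_0$, without reference to $L$.

For a vertex $v$, let $D_v$ be the open set of ends $z\ne\xi_+$ such that $v$ lies on the line $(\xi_+,z)$. The set $D_{x_1}$ is partitioned by finitely many $D_v$ with $d(v,x_1)=2$. For each of these that meets $J_{\xi_+}\xi_-$, choose by density a point
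$$z_v=n_l\cdots n_1\xi_-\in D_v,\qquad n_i\in U\cap G_{\zeta_i},\quad\zeta_i\ne\xi_+ .$$
Record all the triples $(n,\zeta,y)=(n_i,\zeta_i,n_{i-1}\cdots n_1\xi_-)$ that occur. There are finitely many.

Choose $c\ge1$ such that $\zeta,y,ny\in D_{x_c}$ for every recorded triple. Since each recorded $n$ lies in $U$, we can then choose $s_0>c$ such that each of them fixes $B(x_t,c+1)$ pointwise for all $t\ge s_0$.

Now fix an open $L$. It suffices to show that special quadruples of gap $s\ge s_0$ are $L$-flat. By Lemma 3.1.3 this holds for large $s$. We argue by descending induction, assuming it for all gaps greater than $s$.

Let $(\xi,\eta;z,z')$ be special of gap $s$. We may assume that $\eta=\xi_+$, that $z=\xi_-$, and that $z'$ leaves the line at $x_0$ or $x_1$. Then $\xi$ leaves the line at some $x_t$ with $t\geq s$.

Let $D_v$ be the member of the partition containing $z'$. The quadruple $(\xi,\eta;z_v,z')$ is special, and its gap is at least $d(x_t,v)=t+1$. So it is flat. By transitivity, it remains to prove that $(\xi,\eta;y,ny)$ is flat for each recorded triple $(n,\zeta,y)$.

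Consider the quadruple
$$(ny,\zeta;\xi,n\xi).$$
It is special, because $n\in J_\zeta$ by (4). The rays from $x_t$ to $\xi$ and to $n\xi$ share their first $c+1$ edges, and $ny,\zeta\in D_{x_c}$. Hence its gap is at least $(t-c)+(c+1)>s$, and it is flat. Lemma 3.1.2 gives
$$\tau_{n\xi}(ny,\zeta)=\tau_\xi(ny,\zeta).$$
By (4), $n$ acts trivially on $\mathcal E_\zeta$. So (3) yields
$$n\circ\tau_\xi(y,\zeta)=\tau_{n\xi}(ny,\zeta)=\tau_\xi(ny,\zeta).$$
Thus $n$ acts on $\mathcal E_y$ by $\tau_\xi(ny,y)$. Since $n\in U_\eta$, it also acts by $\tau_\eta(ny,y)$. The two transports agree, as required. ∎

**Corollary 3.2.2.** *If $N\ne\{1\}$, then all quadruples of sufficiently large gap are $N$-flat.*

*Proof.* On $X=\partial T\setminus\{\xi_+\}$, write $z\sim z'$ if $(\xi,\xi_+;z,z')$ is $N$-flat for all $\xi$ near $\xi_+$. This is a $P$-invariant equivalence relation. The group $N\subset J_{\xi_+}$ moves some end, so Proposition 3.2.1 provides $z\ne z'$ with $z\sim z'$.

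By transitivity of flatness, $(\eta,z,z')$ is $N$-good for every $\eta$ near $\xi_+$. Therefore, for $g\in G_z$ near $1$, the triple
$$(\xi_+,z,gz')=g(g^{-1}\xi_+,z,z')$$
is good. These $gz'$ fill a neighbourhood of $z'$, so the class of $z'$ is a neighbourhood of $z'$.

Since $P$ is transitive on $X$, the class of $\xi_-$ is a neighbourhood of $\xi_-$. It is stable under $\langle a\rangle$, so it equals $X$. Thus every triple is $N$-good, and Lemma 3.1.3(2) applies. ∎

### 3.3. Use of simplicity

In the next two lemmas, $G$ is topologically simple and $N\ne\{1\}$. We take $L=N$ and put $A=P/\overline U\simeq H/N$.

The group $A$ acts on $\mathcal E=G/\overline U$ on the right, simply transitively on each fibre. This action commutes with $G$ and with the transports. The maps from $\mathcal E_{\xi_+}=A$ to itself that commute with it are the left multiplications, and we identify them with elements of $A$.

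**Lemma 3.3.1.** *Let $Z$ be the intersection of $M/N$ with the centre of $A$. Then $Z$ is open in $A$ and topologically finitely generated.*

*Proof.* For $\eta\ne\xi_\pm$, put $\tau_\eta=\tau_\eta(\xi_-,\xi_+)$. By Corollary 3.2.2 the map $\eta\mapsto\tau_\eta$ is locally constant. Moreover $\tau_{h\eta}=h\tau_\eta h^{-1}$ for $h\in H$. Hence the elements $\tau_\xi^{-1}\tau_\eta\in A$ generate a normal subgroup $\Lambda$, and each element of $\Lambda$ has an open centralizer.

We claim that $\Lambda$ is dense. On $\mathcal E/\overline\Lambda$, the transports $\tau_\eta(z',z)$ induce maps $\tau(z',z)$ independent of $\eta$. By (3), the formula $g\mapsto\tau(\xi_+,g\xi_+)\circ g$ defines a homomorphism $G\to A/\overline\Lambda$. It extends the projection of $P$ and is trivial on $\overline U_{\xi_-}$. It is continuous, since an element near $1$ is a product of elements of $\overline U_{\xi_-}$ and $P$ near $1$. By simplicity it is trivial, so $\overline\Lambda=A$.

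Next we show that $\Lambda$ is finitely generated. By density, some $b\in H\setminus M$ has its image in $\Lambda$. Fix $\eta_0\neq\xi_\pm$. The element
$$b':=\tau_{\eta_0}^{-1}b\,\tau_{\eta_0}=(\tau_{\eta_0}^{-1}\tau_{b\eta_0})\,b$$
lies in $\Lambda$, and
$$\tau_{\eta_0}^{-1}\tau_{b^j\eta}=b'^{\,j}\,(\tau_{\eta_0}^{-1}\tau_\eta)\,b^{-j}\qquad(j\in\mathbb Z).$$
The space $\partial T\setminus\{\xi_\pm\}$ is covered by the $\langle b\rangle$-translates of a compact subset, on which $\tau_\eta$ takes finitely many values. So $\Lambda$ is finitely generated.

The centralizer of $\Lambda$ is therefore open, and by density it is the centre of $A$. Thus $Z$ is open. Finally, $Z\times\langle a\rangle$ is open and of finite index in the topologically finitely generated group $A$. It is thus topologically finitely generated, and so is its quotient $Z$. ∎

**Lemma 3.3.2.** *There is a continuous homomorphism $\chi$ from a compact open subgroup of $G$ to $Z$ such that:*

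1. *the germ of $\chi$ at $1$ is invariant under conjugation by $G$;*
2. *$\chi(m)=mN$ for $m\in M$ near $1$.*

*Proof.* Let $z\ne\eta$. For $g$ near $1$, the map $\tau_\eta(z,gz)\circ g$ on $\mathcal E_z$ is induced by an element of $G_z$ near $1$. Since $Z$ is open and central in $A$, there is a unique $\chi_{z,\eta}(g)\in Z$ with
$$gv=\tau_\eta(gz,z)(v)\cdot\chi_{z,\eta}(g)\qquad(v\in\mathcal E_z).\tag{5}$$
It tends to $1$ with $g$.

The germ of $\chi_{z,\eta}$ does not depend on $\eta$. Indeed, the gap of $(\eta,\eta';z,gz)$ tends to infinity as $g\to1$, and Corollary 3.2.2 applies.

For the same reason, if $z_1,z_2$ stay in a compact subset of $\partial T\setminus\{\eta\}$ and $g$ is near $1$, then $(\eta,g\eta;gz_1,gz_2)$ is flat. Hence
$$g\circ\tau_\eta(z_2,z_1)=\tau_\eta(gz_2,gz_1)\circ g.\tag{6}$$
Put $v'=\tau_\eta(z',z)v$. Then (5) and (6) give $gv'=\tau_\eta(gz',z')(v')\cdot\chi_{z,\eta}(g)$. So the germ does not depend on $z$ either. Call it $\chi$.

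Applying (6) with $z_1=z$ and $z_2=g'z$, we obtain for $g,g'$ near $1$
$$gg'v=\tau_\eta(gg'z,gz)(gv)\cdot\chi(g')=\tau_\eta(gg'z,z)(v)\cdot\chi(g)\chi(g').$$
Thus $\chi$ is a continuous homomorphism on a small compact open subgroup.

Assertion (1) follows from $\chi_{hz,h\eta}(hgh^{-1})=\chi_{z,\eta}(g)$. Assertion (2) follows by taking $z=\xi_+$. ∎

**Theorem 3.3.3.** *If $G$ is topologically simple, then $N=\{1\}$ or $M/N$ is finite. Equivalently, $U$ is closed or $\overline U$ is open in $P$.*

*Proof.* Suppose $N\ne\{1\}$. For $i=0,1$, choose an open normal subgroup $W_i$ of $G_{x_i}$ on which $\chi$ is defined. The transfer of $\chi|_{W_i}$ is a continuous homomorphism $G_{x_i}\to Z$. On $W_i$ it is
$$g\mapsto\prod_{k\in G_{x_i}/W_i}\chi(k^{-1}gk),$$
so its germ is a positive power of $\chi$.

Suitable positive powers of the two transfers have the same germ. Their ratio on $G_{x_0}\cap G_{x_1}$ then has finite image, so after taking a further power they agree on this group. By the amalgam decomposition, they extend to a continuous homomorphism $G\to Z$ with germ $\chi^n$ for some $n\ge1$.

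This homomorphism is trivial, because $G$ is topologically simple and non-abelian. By Lemma 3.3.2(2), an open subgroup of $Z$ has finite exponent. Since $Z$ is a topologically finitely generated abelian profinite group, it is finite. As $Z$ is open in $M/N$, the latter is finite too. ∎

## 4. Characters of the principal series

### 4.1. Conjugates of the contraction group

Put $R=\overline U\cap K$. Let $\nu_R$ be the image of the Haar probability measure of $K\times R$ under $(k,b)\mapsto kbk^{-1}$.

**Proposition 4.1.1.** *The measure $\nu_R$ is singular with respect to $dg$.*

*Proof.* Otherwise there is a non-zero positive measure $\mu$ with $\mu\le\nu_R$ and $\mu\le dg$. Write $\mu=f\nu_R$ with $f$ Borel and $0\le f\le1$. Put
$$\bar f(b)=\int_Kf(kbk^{-1})\,dk,\qquad c=\int_R\bar f(b)\,db>0.$$

For $g\in K$, let $\phi_n(g)$ be the number of vertices at distance $2n$ from $x_0$ that $g$ fixes. The group $K$ is transitive on this sphere, so $\int_K\phi_n\,dg=1$ by Burnside's lemma. Therefore
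$$\int_R\phi_n(b)\bar f(b)\,db=\int_K\phi_n\,d\mu\le1.\tag{7}$$

Let $\rho_n$ be the image of $\bar f(b)\,db$ under $b\mapsto a^{-n}ba^n$. It has mass $c$, and it is bounded by the Haar probability measure of $a^{-n}Ra^n=\overline U\cap G_{x_{-2n}}$. These compact groups decrease to $N$, so their Haar measures converge weakly to that of $N$.

Let $\rho$ be a weak limit point of the Cesàro means of the $\rho_n$. It has mass $c$, is invariant under conjugation by $a$, and is bounded by the Haar measure of $N$. By ergodicity, $\rho$ is $c$ times that measure.

Consider the horosphere
$$\mathcal H=\{y: d(y,x_{-2n})=2n\text{ for all large }n\}.$$
It is infinite, and $N$ acts on it with finite orbits. Let $Y\subset\mathcal H$ be a union of $l$ orbits, and let $\psi(g)$ be the number of points of $Y$ fixed by $g$. The function $\psi$ is continuous, and $\psi(a^{-n}ba^n)\le\phi_n(b)$ for all $b\in R$ once $n$ is large. By (7) and Burnside's lemma for $N$,
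$$1\ge\int\psi\,d\rho=cl.$$
Since $l$ is arbitrary, this is a contradiction. ∎

### 4.2. The converse theorem

**Theorem 4.2.1.** *Suppose that $G$ is topologically simple and that $U$ is not closed. There is an open normal subgroup $W$ of $K$ with the following properties.*

1. *The measure $\nu|_W$ is singular with respect to $dg$, and gives positive mass to every neighbourhood of $1$.*
2. *For every principal series, $\Theta_{I(\sigma)}|_W=\dim\sigma\cdot\nu|_W$.*
3. *Almost every element of $W$ fixes no end, and hence fixes only finitely many vertices.*

*In particular, neither $\Theta_{\mathrm{St}}$ nor any $\Theta_{I(\sigma)}$ is given by an integrable function on any neighbourhood of $1$.*

*Proof.* By Theorem 3.3.3 we can choose $W$ with $W\cap P\subset R$. Then
$$\nu|_W=[K\cap P:R]^{-1}\nu_R|_W,$$
which is singular by Proposition 4.1.1. For an open normal subgroup $W'$ of $K$, we have $\nu(W')=[K\cap P:W'\cap P]^{-1}>0$. This proves the first assertion.

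The kernel of $\sigma$ is open and normal in $P$. It therefore contains $U$, and hence $\overline U$. Formula (1) now gives the second assertion.

Let $E\subset K$ be the compact set of elements fixing an end. For $W'$ as above and $g\in K$, the ratio $\nu(gW')/\operatorname{mes}(W')$ is the trace of $g$ on $C^\infty(\partial T)^{W'}$. This trace counts the $W'$-orbits in $\partial T$ that $g$ preserves, so it is at least $1$ when $g\in E$. It follows that $\mathbf 1_E\,dg\le\nu$. Since $\nu|_W$ is singular, $\operatorname{mes}(E\cap W)=0$. Finally, an infinite fixed subtree would contain a ray. ∎

**Corollary 4.2.2.** *Suppose that $G$ is topologically simple and that $U$ is torsion-free; the latter holds, for instance, if $G$ has a torsion-free open subgroup. The following are equivalent.*

- (a) *Every irreducible admissible representation of $G$ has a locally integrable character.*
- (b) *The character $\Theta_{\mathrm{St}}$ is given by an integrable function near $1$.*
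- (c) *In every neighbourhood of $1$, the elements fixing an end have positive Haar measure.*
- (d) *The group $G$ is the quotient of $\mathbf G(F)$ by a compact normal subgroup, where $F$ is a finite extension of some $\mathbb Q_p$ and $\mathbf G$ is a connected semisimple $F$-group of $F$-rank one.*

*Proof.* Lemma 2.2.1 gives (a) ⇒ (b). The measure $\nu$ is carried by $E$ and gives positive mass to every neighbourhood of $1$, whence (b) ⇒ (c).

Assume (c). By Theorem 4.2.1, $U$ is closed. For a closed torsion-free contraction group, [CDM13, Theorem B] provides $F$, $\mathbf G$ and a continuous open homomorphism $\mathbf G(F)\to G$ with normal image of finite index. It also identifies $T$ equivariantly with the Bruhat–Tits tree. The homomorphism is surjective by simplicity. Its kernel acts trivially on the tree, so it is compact. This gives (d).

Finally, (d) ⇒ (a) is Harish-Chandra's theorem [HC99], applied to the pull-back of the representation. ∎

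**Remark 4.2.3.** Double transitivity cannot be replaced by a hypothesis at one end. Consider the group generated by the dilation by $p$ of $\mathbb Q_p^2$ and the maps
$$(x,y)\mapsto(\lambda x+b,\ \mu y+\varphi(x)),$$
where $\lambda,\mu\in\mathbb Z_p^\times$, $b\in\mathbb Q_p$ and $\varphi$ is $1$-Lipschitz. It acts on the tree of balls of $\mathbb Q_p^2$, fixing one end and acting transitively on the others.

A shear with $\varphi$ compactly supported away from $0$ is contracted by both the dilation and its inverse, so the nub is non-trivial. Nevertheless the map has a fixed point in $\mathbb Z_p^2$ whenever $|b|<|1-\lambda|$ and $\sup_{\mathbb Z_p}|\varphi|<|1-\mu|$. This happens with positive measure in every neighbourhood of $1$.

## 5. Groups with an independence property

### 5.1. Decomposition by levels

Simplicity is not assumed in this section. Following [BEW15], we say that $G$ has property $IP_k$, for $k\ge1$, if the following holds for every edge $\{x,y\}$. Whenever $g\in G$ fixes $B(x,k)\cap B(y,k)$ pointwise, the automorphism that agrees with $g$ on one side of the edge and is trivial on the other belongs to $G$.

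Examples are the type-preserving subgroups of the full automorphism group and of the universal groups of [BM00] with doubly transitive local action, as well as the $k$-closure of any group as in §2.1.

Assume $IP_k$, and let $(\pi,V)$ be a finitely generated admissible representation. Let $G_x^r$ be the pointwise stabilizer of $B(x,r)$. Fix $r\ge k$ so large that the spaces $V_x=V^{G_x^r}$ span $V$.

Root the tree at $x_0$ and put $|x|=d(x_0,x)$. For $x\ne x_0$, let $x^-$ be the parent of $x$, and let $T_x$ consist of $x$ and its descendants. Define
$$A_x=\{g\in G_{x^-}^r: g\text{ is trivial outside }T_x\}.$$
This compact group acts on $V_x$. Let $S_x\subset V_x$ be the kernel of averaging over $A_x$. The dimension of $S_x$ depends only on the parity of $|x|$, and $\pi(g)S_x=S_{gx}$ for $g\in K$.

Put $E_j=V^{G_{x_0}^{j+r}}$. For $j\geq 1$, let $F_j$ be the kernel of the averaging projection $E_j\to E_{j-1}$. Then $V=E_0\oplus\bigoplus_{j\geq1}F_j$ as a representation of $K$.

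**Lemma 5.1.1.** *We have $F_j=\sum_{|x|=j}S_x$ for all $j\ge1$.*

*Proof.* By $IP_k$, each element of $G^r_{x^-}$ is $g_1g_2$, where $g_1\in A_x$ and $g_2$ is trivial on $T_x\cup B(x^-,r)$. This set contains $B(x,r)$, so $g_2\in G_x^r$. Hence $V_x^{A_x}\subset V_{x^-}$, and $V_x\subset S_x+V_{x^-}$. By induction, $V=E_0+\sum_xS_x$.

On the other hand, $V_x\subset E_{|x|}$ and $A_x\subset G_{x_0}^{|x|+r-1}$. Therefore $S_x\subset F_{|x|}$, and the lemma follows. ∎

**Lemma 5.1.2.** *The group $K$ has $O(n^3)$ orbits on pairs of vertices of $B(x_0,n)$.*

*Proof.* The orbits of $G^r_{x^-}$ on $\partial T$ are open, and this group acts on $T_x$ as $A_x$ does. So there is $w\ge 1$, independent of $x$, with the following property: two vertices of $T_x$ at the same level, whose paths from $x^-$ share their first $w$ edges, lie in the same $A_x$-orbit.

Let $z$ be the last common ancestor of a pair $(y,y')$. The $K$-orbit of $z$ is determined by $|z|$. The groups $A_x$ attached to distinct children of $z$ have disjoint supports. So once $z$ is fixed, the orbit of the pair is determined by $|y|$, $|y'|$ and the first $w$ edges, at most, of each of the two paths from $z$. ∎

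### 5.2. Moments of the character

Let $\theta_n$ be the character of the finite-dimensional representation $\bigoplus_{2n<j\le4n}F_j$ of $K$.

**Lemma 5.2.1.** *We have $\int_K|\theta_n|^4\,dg=O(n^3)$.*

*Proof.* By Lemma 5.1.1, this representation is a direct summand of the external direct sum $S=\bigoplus_{2n<|x|\le4n}S_x$. The integral is thus at most
$$\dim(S\otimes S\otimes S^\vee\otimes S^\vee)^K=\sum\dim\bigl(S_{y_1}\otimes S_{y_2}\otimes S_{y_3}^\vee\otimes S_{y_4}^\vee\bigr)^{K_{y_1,\dots,y_4}},$$
where the sum runs over the $K$-orbits of $4$-tuples with $2n<|y_i|\le 4n$. The terms are uniformly bounded.

Suppose some $y_i$ is neither an ancestor of, nor within distance $r$ of, any $y_l$ with $l\neq i$. Then $A_{y_i}$ fixes the three balls $B(y_l,r)$ pointwise, so it acts trivially on those three factors. It has no invariants in the remaining factor. Hence the term vanishes.

It remains to count the orbits of the other tuples. The condition defining them is symmetric in the four indices. After renumbering, $|y_1|$ is maximal and $d(y_1,y_2)\le r$. There are two cases.

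- If $d(y_3,y_4)\le r$, the tuple is determined by $(y_1,y_3)$ up to a bounded number of choices. Lemma 5.1.2 gives $O(n^3)$ orbits.
- If $d(y_3,y_4)>r$, then $y_3$ and $y_4$ cannot each be an ancestor of the other. So one of them is an ancestor of, or within distance $r$ of, $y_1$ or $y_2$. The other has the same property or is an ancestor of the first. Both therefore lie in the $2r$-neighbourhood of $[x_0,y_1]$, a set closed under taking ancestors. There are $O(n)$ orbits for $y_1$, then $O(1)$ choices for $y_2$ and $O(n^2)$ for $(y_3,y_4)$. ∎

**Theorem 5.2.2.** *Suppose that $G$ has property $IP_k$. Let $\pi$ be an infinite-dimensional, finitely generated admissible representation. Then $\Theta_\pi$ is not given by an integrable function on any neighbourhood of $1$.*

*Proof.* Suppose that $\Theta_\pi$ is given by $\theta\in L^1(W)$ on an open subgroup $W$ of $K$. For large $j$ and $g\in W$, the trace of $g$ on $E_j$ is the mean of $\theta$ over $gG_{x_0}^{j+r}$. These means converge to $\theta$ in $L^1(W)$. Hence
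$$\int_W|\theta_n|\,dg\longrightarrow0.$$

Since $V$ is infinite-dimensional, Lemma 5.1.1 shows that $S_x\ne0$ for at least one parity of $|x|$. So at least $n$ of the spaces $F_j$ with $2n<j\le4n$ are non-zero. By Schur orthogonality on $W$,
$$\int_W|\theta_n|^2\,dg\ge n\operatorname{mes}(W).$$
Hölder's inequality and Lemma 5.2.1 now give
$$\int_W|\theta_n|\,dg\ \ge\ \Bigl(\int_W|\theta_n|^2\,dg\Bigr)^{3/2}\Bigl(\int_W|\theta_n|^4\,dg\Bigr)^{-1/2}\ \ge\ c$$
for some $c>0$ independent of $n$. This is a contradiction. ∎

**Remark 5.2.3.** Theorem 5.2.2 extends to groups that do not preserve the bipartition, by restricting $\pi$ to the subgroup of index two that does. In particular it applies to the full automorphism group of a regular tree.
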